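\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\mb}{\mathbf}
\newcommand{\NR}{N_{\rm R}}\newcommand{\NT}{N_{\rm T}}
\newcommand{\bA}{\mb A}\newcommand{\bB}{\mb B}\newcommand{\bC}{\mb C}
\newcommand{\bD}{\mb D}\newcommand{\bG}{\mb G}\newcommand{\bH}{\mb H}
\newcommand{\bI}{\mb I}\newcommand{\bK}{\mb K}\newcommand{\bM}{\mb M}
\newcommand{\bP}{\mb P}\newcommand{\bQ}{\mb Q}\newcommand{\bR}{\mb R}
\newcommand{\bS}{\mb S}\newcommand{\bT}{\mb T}\newcommand{\bU}{\mb U}
\newcommand{\bV}{\mb V}\newcommand{\bW}{\mb W}\newcommand{\bX}{\mb X}
\newcommand{\bY}{\mb Y}\newcommand{\bZ}{\mb Z}\newcommand{\Hd}{\mb H_{\rm d}}
\newcommand{\Om}{\mb\Omega}\newcommand{\Th}{\mb\Theta}\newcommand{\Sg}{\mb\Sigma}
\newcommand{\La}{\mb\Lambda}\newcommand{\Up}{\mb\Upsilon}\newcommand{\bXi}{\mb\Xi}
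\newcommand{\ct}{^{\sf H}}\newcommand{\tp}{^{\sf T}}
\newcommand{\E}{\mathbb E}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\,\mathrm d}\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\etr}{etr}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\cyc}{cyc}

\title{Exact MIMO Analysis in Rank-$r$ LoS Rician Fading:
An $r^2$-Fold Integral and Its Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact performance evaluation for multiple input/multiple output (MIMO) links under transmit-correlated Rician fading whose line-of-sight (LoS) component has any rank $r$. First, we show that every performance measure determined by the channel Gramian is an $r^2$-fold integral of its counterpart for Rayleigh fading. Consequently, the outage probabilities of maximal-ratio combining and of maximum-likelihood decoding can be computed in time $L^{O(r^2)}$, where the problem size $L$ includes the antenna numbers and the number of required digits. Then, we prove that the order $r^2$ of this exponent is optimal. Under the exponential time hypothesis, no method attains time $L^{cr^2}$, for an absolute constant $c>0$ and all large $r$. For unrestricted $r$, both problems are \#P-hard, even arbitrarily close to uncorrelated Rayleigh fading. Hence, the largest-eigenvalue distribution of the correlated complex noncentral Wishart matrix has no efficiently computable general formula unless $\mathrm P=\mathrm{NP}$. Finally, for beamspace fading, we prove that the ergodic capacity, and the outage probability and rate of zero-forcing and minimum mean-squared-error detection, are \#P-hard even without a LoS component.
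\end{abstract}

\section{Introduction}

\subsection{Background, Motivation, and Scope}

Measured MIMO channels often exhibit both a LoS path and antenna correlation. The Gramian $\bH\ct\bH$ of a Gaussian channel matrix with both features has a correlated noncentral Wishart distribution. Exact analysis based on this distribution has advanced one special case at a time.

Siriteanu, Takemura, Koutschan, Kuriki, Richards, and Shin \cite{source} solved the case of zero-forcing detection ({\sf ZF}) for transmit correlation and LoS rank $r=1$. They expressed performance measures as infinite series, deduced differential equations by computer algebra, and solved them with the holonomic gradient method (HGM). As further targets they named higher rank, other transceivers such as minimum mean-squared-error detection ({\sf MMSE}) and maximal-ratio combining ({\sf MRC}), and more general fading, including beamspace models. They expected these problems to produce multiple infinite series, to be handled in the same way.

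Herein, we ask how far exact evaluation can be carried by \emph{any} method. For {\sf MRC} and maximum-likelihood decoding ({\sf ML}), we determine its cost as a function of $r$, up to a constant factor in the exponent. For beamspace fading, we show that it is intractable already for {\sf ZF}.

\subsection{Limitations of Relevant Previous Work}

The {\sf MRC} and {\sf ML} outage probabilities depend on the eigenvalues of $\bH\ct\bH$. The following is known.
\begin{itemize}
\item If the mean is zero, or the correlation is trivial, the eigenvalue density is determinantal \cite{james,kang,chiani}. The HGM evaluation of {\sf MRC} in \cite{danufane} allows any $r$, but no correlation.
\item With both mean and correlation, the density is a multiple series in the invariant polynomials of Davis \cite{davis,ratnarajah}, which is of little numerical use \cite{dm}.
\item For $r=1$, computable extreme-eigenvalue distributions were obtained in \cite{dm,dkat} for special dimensions, e.g., for $2\times2$ {\sf MRC}. The authors of \cite{dm} remark that a theory for all dimensions and parameters appears intractable. For {\sf ML}, large-system approximations are used \cite{taricco}.
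\item For beamspace fading \cite{sayeed,weichsel}, the ergodic capacity has been bounded by a permanent \cite{gao}. Recent work approximates the channel by a separable one \cite{nguyen}.
\end{itemize}
Thus, on the one hand, efficient evaluation for all antenna numbers has been missing even for $r=1$. On the other hand, we know of no proof that any of these problems is hard.

\subsection{Problem Tackled in the Current Work; Analysis Approaches}

First, we represent the Rician law of $\bH\ct\bH$ as a complex mixture of Rayleigh laws. This is an application of the inverse-Laplace representation of Bessel functions of matrix argument, due to Herz \cite{herz}. It inverts the known fact that a Wishart-distributed noncentrality yields a central Wishart matrix; see, e.g., \cite{dm}.

Then, we show that outage probabilities encode Boolean satisfiability. They determine moments of $\det(\bI+\bH\ct\bH)$, which determine integrals over two Gaussian matrices. A polynomial weight pins the eigenvalues of one of these matrices, and the other then counts weighted matchings.

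Several ingredients are borrowed. The passage to two matrices is a variant of the duality for characteristic polynomials; see \cite{desrosiers}. We linearize determinants as in \cite{valiantalg}, and average them into matching sums as in \cite{godsil}. Interpolation from nearby instances is familiar from the permanent \cite{aa}. Our layout of a formula in a square array is akin to the embeddings of Marx \cite{marx}. Barvinok's algorithm for low-rank permanents \cite{barvinok} is a precedent for tractability at fixed rank.

\subsection{Contributions}

Herein, we:
\begin{itemize}
\item Reduce rank-$r$ Rician fading to Rayleigh fading, for every transceiver whose performance depends only on $\bH\ct\bH$ (Theorem~\ref{th:int}). The main formula of \cite{source} is a special case.
\item Evaluate the {\sf MRC} and {\sf ML} outage probabilities in time $L^{O(r^2)}$, for all antenna numbers and transmit correlations (Theorem~\ref{th:alg}).
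\item Prove a matching lower bound on the exponent, under the exponential time hypothesis, and \#P-hardness for unrestricted $r$ (Theorem~\ref{th:hard}). This is our principal result.
\item Prove \#P-hardness for {\sf ZF}, {\sf MMSE}, and the ergodic capacity under beamspace Rayleigh fading (Theorem~\ref{th:beam}).
\end{itemize}

\subsection{Paper Organization}

Section~\ref{s:model} states the models. Sections~\ref{s:int} and~\ref{s:alg} derive the integral and the algorithm. Section~\ref{s:hard} proves the lower bounds, and Section~\ref{s:beam} treats beamspace fading. The Appendix proves Lemmas~\ref{l:L}--\ref{l:mom}.

\subsection{Notation}
\begin{itemize}
\item $\|\cdot\|$ and $\|\cdot\|_{\rm F}$ are the spectral and Frobenius norms; $\otimes$ and $\circ$ are the Kronecker and entrywise products; $\etr=\exp\tr$; $\tr\bA^j=\tr(\bA^j)$.
\item $i=1:N$ enumerates $1,\dots,N$; $(a)_j=a(a+1)\cdots(a+j-1)$; $x_+=\max(x,0)$.
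\item A GUE matrix $\bX$ is Hermitian, Gaussian, and centered, with $\E X_{ij}X_{kl}=\delta_{il}\delta_{jk}$.
\item A complex number is called rational if its real and imaginary parts are.
\end{itemize}

\section{Model and Assumptions}\label{s:model}

\subsection{Fading Models}

The receiver knows the $\NR\times\NT$ channel matrix $\bH$, where $\NR\ge\NT$. Symbols and noise are white with unit variance, i.e., the transmit signal-to-noise ratio is absorbed into $\bH$. Let $\bZ=\bH\ct\bH$. For \emph{transmit-correlated Rician fading},
\begin{equation}\label{e:rice}
\bH=\Hd+\bH_{\rm w}\bR^{1/2},\qquad \bR\succ0,\qquad r=\rank\Hd,
\end{equation}
where $\bH_{\rm w}$ has independent $\mathcal{CN}(0,1)$ entries. This is the model of \cite{source}, without the restriction $r=1$. With $\Om=\Hd\ct\Hd$, Gaussian integration gives, for small $\bS$,
\begin{equation}\label{e:mgf}
\E\etr(\bS\bZ)=\det(\bI-\bS\bR)^{-\NR}\etr\big((\bI-\bS\bR)^{-1}\bS\Om\big).
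\end{equation}

For \emph{beamspace Rayleigh fading}, the entries $H_{ij}\sim\mathcal{CN}(0,P_{ij})$ are independent, with $0\le P_{ij}\le1$. We call $\bP$ the variance profile.

\subsection{Performance Measures}

The outage probabilities of {\sf MRC} at threshold $\tau$, and of {\sf ML} at rate $\ln(1+\tau)$, are
\begin{equation}
P_{\sf MRC}=\Pr\{\lambda_{\max}(\bZ)\le\tau\},\qquad
P_{\sf ML}=\Pr\{\det(\bI+\bZ)\le1+\tau\}.
\end{equation}
The Stream-1 signal-to-interference-and-noise ratios of the linear detectors are
\begin{equation}\label{e:sinr}
\gamma_{\sf ZF}=\min_{v_1=1}\mb v\ct\bZ\mb v,\qquad
\gamma_{\sf MMSE}=\min_{v_1=1}\mb v\ct(\bI+\bZ)\mb v-1 .
\end{equation}
Each has an outage probability $\Pr\{\gamma\le\tau\}$ and a rate $\E\ln(1+\gamma)$. The ergodic capacity, for white input, is $\E\ln\det(\bI+\bZ)$. Every one of these measures has the form $\E f(\bZ)$, with
\begin{equation}\label{e:growth}
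|f(\bZ)|\le1+\tr\bZ .
\end{equation}

\subsection{Exact Evaluation}

\emph{Exact evaluation} receives rational parameters and an integer $b$, and returns the measure within $2^{-b}$. The \emph{size} $L$ is the bit length of the parameters plus $\NR+\NT+b$. For model~(\ref{e:rice}), we also add $\|\Hd\|+\|\bR\|+\|\bR^{-1}\|$. A quantity is \emph{computable} if it can be evaluated exactly in polynomial time. We write $\poly$ for polynomial bounds whose degrees are absolute constants.

For numbers of modulus at most $2^{\poly}$, the following operations cost only $\poly$ additional bits of precision: sums, products, determinants, division by numbers of modulus at least $2^{-\poly}$, and interpolation at rational nodes of length $\poly$. Roots of rational polynomials are computable \cite{pan}. We use these facts without further mention. To extract Taylor coefficients, we use the following bound.

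\begin{lemma}\label{l:int}
Let $D\ge1$ and $h>0$. Suppose that the values of $\sum_{j=0}^Dc_js^j$ at $s=lh$, $l=1:D+1$, are known within $\eta$. Then interpolation yields $c_j$ within $6^Dh^{-j}\eta$.
\end{lemma}
\begin{IEEEproof}
By scaling, let $h=1$. The moduli of the coefficients of the $l$th Lagrange polynomial sum to $\binom D{l-1}(D+1)(D+2)/(l+1)$. The sum over $l$ is at most $6^D$.
\end{IEEEproof}

A problem is \#P-hard if access to it allows the satisfying assignments of a Boolean formula to be counted in polynomial time \cite{valiant}. A polynomial-time algorithm for such a problem would imply $\mathrm P=\mathrm{NP}$. The exponential time hypothesis (ETH) states that, for some $\eta>0$, 3-SAT in $\nu$ variables cannot be decided in time $O(2^{\eta\nu})$. By the sparsification lemma \cite{ipz} and the usual splitting of variables, the same then holds, with another $\eta>0$, when $\nu$ counts literal occurrences and each variable occurs at most three times. Clauses have at most three literals throughout.

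\section{Exact Analysis for Any LoS Rank}\label{s:int}

\subsection{A Functional That Turns Rayleigh Transforms into Rician Transforms}

Let $1\le r\le\NR$ and $\rho>0$. Let $\mathrm d\bV$ be the Haar probability measure on the unitary group $U(r)$. For a function $g$ of an $r\times r$ matrix $\Th$, define
\begin{equation}\label{e:L}
\cL g=c_r\int_{U(r)}\det(\rho\bV)^{r-\NR}\etr(\rho\bV)\,g\big((\rho\bV)^{-1}\big)\dd\bV,
\qquad c_r=\prod_{i=1}^r\frac{(\NR-i)!}{(r-i)!}.
\end{equation}
For a partition $\kappa$ with at most $r$ parts, let $s_\kappa(\bX)$ be the Schur polynomial of the eigenvalues of $\bX$. Let $h_\kappa$ be the product of the hook lengths, and let $[a]_\kappa=\prod_i(a-i+1)_{\kappa_i}$.

\begin{lemma}\label{l:L}
For every $r\times r$ matrix $\bX$ with $\|\bX\|<\rho$,
\begin{equation}\label{e:Lid}
\cL\det(\bI-\Th\bX)^{-\NR}=\etr\bX,\qquad
\cL\etr(\Th\bX)=\sum_\kappa\frac{s_\kappa(\bX)}{h_\kappa[\NR]_\kappa}.
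\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{a:L}.\end{IEEEproof}

\subsection{Main Analysis Result: Rician Measures as Integrals of Rayleigh Measures}

Let $f$ be measurable and satisfy~(\ref{e:growth}). For $\Sg\succ0$, its Rayleigh average is
\begin{equation}\label{e:F0}
F_0(\Sg)=\pi^{-\NR\NT}\det(\Sg)^{-\NR}\int f(\bH\ct\bH)\etr(-\bH\Sg^{-1}\bH\ct)\dd\bH .
\end{equation}
This integral is holomorphic on the set of all complex $\Sg$ with $\Sg+\Sg\ct\succ0$, since $\Sg^{-1}$ then has positive definite Hermitian part as well.

\begin{theorem}\label{th:int}
For model~(\ref{e:rice}) with $r\ge1$, let $\bM$ be an $r\times\NT$ matrix with $\bM\ct\bM=\Hd\ct\Hd$. Let $\rho>\xi=\|\bM\bR^{-1}\bM\ct\|$. Then
\begin{equation}\label{e:main}
\E f(\bZ)=c_r\int_{U(r)}\det(\rho\bV)^{r-\NR}\etr(\rho\bV)\,
F_0\big(\bR+\bM\ct(\rho\bV)^{-1}\bM\big)\dd\bV .
\end{equation}
\end{theorem}

\begin{IEEEproof}
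We can write
\begin{equation}\label{e:K}
\Sg_\Th=\bR+\bM\ct\Th\bM=\bR^{1/2}(\bI+\bK)\bR^{1/2},\qquad\|\bK\|\le\xi\|\Th\|.
\end{equation}
Thus, $\Sg_\Th$ has positive definite Hermitian part on the compact domain of integration. The right side of~(\ref{e:main}) is therefore the integral of $f$ against a complex measure whose total variation has exponential moments near zero. For small Hermitian $\bS$, put $\bX=\bM(\bI-\bS\bR)^{-1}\bS\bM\ct$. By Gaussian integration and Lemma~\ref{l:L}, the integral of $\etr(\bS\bZ)$ against this measure is
\begin{align*}
\cL\det(\bI-\bS\Sg_\Th)^{-\NR}
&=\det(\bI-\bS\bR)^{-\NR}\,\cL\det(\bI-\Th\bX)^{-\NR}\\
&=\det(\bI-\bS\bR)^{-\NR}\etr\bX .
\end{align*}
This equals~(\ref{e:mgf}). By analytic continuation, the measure and the law of $\bZ$ have the same Fourier transform. Hence, they coincide.
\end{IEEEproof}

\subsection{Special Cases}

For $\Hd=\mb a\mb b\ct$ with $\|\mb a\|=1$,~(\ref{e:main}) is the single contour integral
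\begin{equation}\label{e:r1}
\E f(\bZ)=\frac{(\NR-1)!}{2\pi\ii}\oint_{|w|=\rho}\frac{e^w}{w^{\NR}}\,
F_0\Big(\bR+\frac{\mb b\mb b\ct}{w}\Big)\dd w .
\end{equation}

\begin{remark}
For {\sf MRC}, let $\mu_i$ be the eigenvalues of $\Sg^{-1}$, and let $\psi_{ij}(x)=x^{\NR-\NT+j-1}e^{-\mu_ix}$. By~(\ref{e:eig}) below and analytic continuation,
\[
F_0(\Sg)=\det\Big[\int_0^\tau\psi_{ij}\Big]\Big/\det\Big[\int_0^\infty\psi_{ij}\Big],
\]
where limits are taken for repeated $\mu_i$. Thus,~(\ref{e:r1}) gives the largest-eigenvalue distribution studied in \cite{dm,dkat} for all $\NR\ge\NT$, and~(\ref{e:main}) gives it for all $r$.
\end{remark}

\begin{remark}
For $f=e^{s\gamma_{\sf ZF}}$ with $s<0$, we have $F_0(\Sg)=(1-s/[\Sg^{-1}]_{11})^{-N}$, where $N=\NR-\NT+1$ \cite{gore}. Put $\Gamma_1=1/[\bR^{-1}]_{11}$, $x_1=\Gamma_1|[\bR^{-1}\mb b]_1|^2$, and $x_2=\mb b\ct\bR^{-1}\mb b-x_1$. Then
\[
F_0\Big(\bR+\frac{\mb b\mb b\ct}{w}\Big)=\Big(1-s\Gamma_1-\frac{s\Gamma_1x_1}{w+x_2}\Big)^{-N}.
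\]
Expand in powers of $1/(w+x_2)$, for large $\rho$. By Kummer's transformation,~(\ref{e:r1}) maps $(w+x_2)^{-j}$ to $e^{-x_2}\sum_lx_2^l/(l!\,(\NR+l)_j)$. This recovers \cite[Theorem~2]{source}.
\end{remark}

\section{Evaluation in Time $L^{O(r^2)}$}\label{s:alg}

We start from Rayleigh fading, for which the known determinantal density suffices.

\begin{lemma}\label{l:ray}
For $\Hd=\mb0$, both $P_{\sf MRC}$ and $P_{\sf ML}$ are computable.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{a:ray}.\end{IEEEproof}

\begin{theorem}\label{th:alg}
Suppose that a measure satisfying~(\ref{e:growth}) is computable for model~(\ref{e:rice}) with $\Hd=\mb0$. Then, for every $r\ge1$, it can be evaluated exactly in time $L^{O(r^2)}$. In particular, this holds for $P_{\sf MRC}$ and $P_{\sf ML}$.
\end{theorem}

\begin{IEEEproof}
If $\|\bK\|\le1/2$, then $|\det(\bI+\bK)|\ge2^{-\NT}$, and the Hermitian part of $(\bI+\bK)^{-1}$ is at least $\frac29\bI$. Hence, by~(\ref{e:F0}),
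\begin{equation}\label{e:bound}
\big|F_0\big(\bR^{1/2}(\bI+\bK)\bR^{1/2}\big)\big|\le G=2^{\poly}.
\end{equation}
Let $g(\Th)=F_0(\Sg_\Th)$ and $\beta=L^3\ge\xi$. By~(\ref{e:K}) and Cauchy's estimate, the degree-$d$ Taylor component of $g$ is at most $G(2\beta\|\Th\|)^d$. Let $g_D$ be the Taylor polynomial of degree $D$, and take $\rho=4\beta$. Then
\[
|\cL g-\cL g_D|\le c_re^{\rho r}G\,2^{-D},
\]
so that some $D=\poly$ suffices.

Next, we find $g_D$. Expand $\Th$ in a basis of $r^2$ Hermitian matrices of unit norm, and let each coordinate range over $h,2h,\dots,(D+1)h$. For small $h$, each $\Sg_\Th$ on this grid is a positive definite covariance of size $\poly$, so that $g$ is computable there. Rounding $\bM$ to rational entries is harmless, because~(\ref{e:bound}) also bounds the derivatives of $F_0$. On the grid,
\[
|g-g_D|\le2G\big(2\beta r^2(D+1)h\big)^{D+1}.
\]
Apply Lemma~\ref{l:int} in each coordinate. The coefficients of $g_D$ are obtained within $6^{Dr^2}h^{-D}$ times twice this bound, i.e., within $2^{\poly}h$. Thus, some $h=2^{-\poly}$ suffices, and $(D+1)^{r^2}$ Rayleigh evaluations are used.

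Finally, the values of $\cL$ on monomials of degree at most $D$ are read from the coefficients of the second series in~(\ref{e:Lid}). At most $(D+1)^r$ Schur polynomials are involved. Each can be evaluated by the Jacobi--Trudi determinant, and hence expanded in the $r^2$ entries of $\bX$ by interpolation. The total time is $L^{O(r^2)}$.
\end{IEEEproof}

\section{Optimality of the Exponent $r^2$}\label{s:hard}

Fix $0<\delta\le1/2$. In this section, computations may call an exact evaluator for $P_{\sf MRC}$, or one for $P_{\sf ML}$. The evaluator is only required to work when
\begin{equation}\label{e:local}
\rank\Hd\le r,\qquad\|\Hd\|\le\delta,\qquad\|\bR-\bI\|\le\delta,\qquad1\le\tau\le2 .
\end{equation}
The four reductions below take time polynomial in the matrix dimensions, the bit lengths, and $b$. The degrees of these polynomials do not depend on $r$.

\subsection{From Outage Probabilities to Determinant Moments}

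Let $m,k\ge2$. For a complex number $n$ and complex $m\times m$ matrices $\bT,\Om$, define a linear functional $\E_{n,\bT,\Om}$ on polynomials in the entries of $\bZ$ by the formal series
\begin{equation}\label{e:formal}
\E_{n,\bT,\Om}\etr(\bS\bZ)=\exp\sum_{j\ge1}\Big(\frac nj\tr(\bS\bT)^j+\tr\big[(\bS\bT)^{j-1}\bS\Om\big]\Big).
\end{equation}
By~(\ref{e:mgf}), this is the Rician expectation when $n=\NR$, $\bT=\bR$, and $\Om=\Hd\ct\Hd$. A moment of order $d$ is a polynomial that is homogeneous of degree $d$ in $(\bT,\Om)$ and has degree at most $d$ in $n$. Define
\[
\Phi(n,\bT,\Om)=\E_{n,\bT,\Om}\det(\bI+\bZ)^k .
\]

\begin{lemma}\label{l:mom}
With either evaluator, $\Phi(n,\bT,\Om)$ is computable for all rational complex $n,\bT,\Om$ with $\rank\Om\le r$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{a:mom}.\end{IEEEproof}

\subsection{From Determinant Moments to a Two-Matrix Integral}

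Let $\bX,\bY$ be independent $k\times k$ GUE matrices. For complex $m\times m$ matrices $\bA,\bB$, define
\[
\Psi(\bA,\bB)=\E\det(\bI+\bA\otimes\bX+\bB\otimes\bY).
\]

\begin{lemma}\label{l:dual}
$\Psi(\bA,\bB)$ is computable for all rational $\bA,\bB$ with $\rank\bB\le r$.
\end{lemma}

\begin{IEEEproof}
Use the parameters $(n,\bT,\Om)=(\lambda^2,\ii\bA-\bB,\lambda^2\bB)$, and let $\bG_\lambda=(\bZ-\ii\lambda^2\bA)/\lambda$. In the logarithm of the generating function of $\bG_\lambda$, the linear term vanishes. The term of order $j\ge2$ is $\lambda^{2-j}$ times a polynomial independent of $\lambda$. The quadratic term is
\begin{equation}\label{e:quad}
-\tfrac12\tr(\bS\bA)^2-\tfrac12\tr(\bS\bB)^2 .
\end{equation}
Therefore, the formal expectation of $\det(\bI+\bG_\lambda)^k$ is a polynomial in $1/\lambda$ of degree at most $mk$. Its constant term is $\E\det(\bI+\bG)^k$, where $\bG$ is formally Gaussian with log-generating function~(\ref{e:quad}).

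Let $\bC=\lambda\bI-\ii\lambda^2\bA$, so that $\bI+\bG_\lambda=(\bC+\bZ)/\lambda$. Replacing $\bS$ with $\bS\bC^{-1}$ in~(\ref{e:formal}) shows that the above polynomial equals
\[
\lambda^{-mk}\det(\bC)^k\,\Phi\big(\lambda^2,\ \bC^{-1}(\ii\bA-\bB),\ \lambda^2\bC^{-1}\bB\big).
\]
The last argument has rank at most $r$, and $\bC$ is singular for at most $m$ nonzero $\lambda$. Thus, Lemma~\ref{l:mom} and interpolation yield the constant term.

It remains to identify this term with $\Psi$. Let $\bU_\pi$ permute $d$ tensor factors according to $\pi\in S_d$. For every square matrix $\bW$,
\begin{equation}\label{e:det}
\det(\bI+\bW)=\sum_{d\ge0}\frac1{d!}\sum_{\pi\in S_d}\sgn(\pi)\tr(\bU_\pi\bW^{\otimes d}).
\end{equation}
On $(\mathbb C^k)^{\otimes d}$, the trace of $\bU_\pi$ is $k^{\cyc\pi}$, where $\cyc$ counts cycles. For an involution $\sigma\in S_d$ without fixed points, let $\bK_\sigma$ act as $\bA\otimes\bA+\bB\otimes\bB$ on each pair of factors exchanged by $\sigma$. From~(\ref{e:quad}), $\E\,\bG\otimes\bG=-\bU_{(12)}(\bA\otimes\bA+\bB\otimes\bB)$. Also, $\E\,\bX\otimes\bX=\bU_{(12)}$. Wick's formula then gives
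\[
\E\,\bG^{\otimes d}=\sum_\sigma\sgn(\sigma)\bU_\sigma\bK_\sigma,\qquad
\E(\bA\otimes\bX+\bB\otimes\bY)^{\otimes d}=\sum_\sigma\bK_\sigma\otimes\bU_\sigma .
\]
Applying~(\ref{e:det}) to $\bG\otimes\bI_k$ and to $\bA\otimes\bX+\bB\otimes\bY$, we obtain
\begin{align*}
\E\det(\bI+\bG)^k&=\sum_d\frac1{d!}\sum_{\pi,\sigma}\sgn(\pi\sigma)\,k^{\cyc\pi}\tr(\bU_{\pi\sigma}\bK_\sigma),\\
\Psi(\bA,\bB)&=\sum_d\frac1{d!}\sum_{\pi',\sigma}\sgn(\pi')\,k^{\cyc(\pi'\sigma)}\tr(\bU_{\pi'}\bK_\sigma).
\end{align*}
The substitution $\pi'=\pi\sigma$ shows that these agree.
\end{IEEEproof}

\subsection{A Polynomial Weight That Pins the Eigenvalues of $\bX$}

Let $\bD=\diag(d_1,\dots,d_k)$, and let $\bQ$ be a $k\times k$ matrix. Define
\begin{equation}\label{e:match}
\cM(\bD,\bQ)=\E\det(\bD+\bQ\circ\bY)
=\sum_{\mu}\ \prod_{\{u,v\}\in\mu}(-Q_{uv}Q_{vu})\prod_{u\text{ unmatched}}d_u ,
\end{equation}
where $\mu$ ranges over the partial matchings of $\{1,\dots,k\}$. The second equality holds because a permutation with a cycle of length at least three contributes zero on average.

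\begin{lemma}\label{l:pin}
$\cM(\bD,\bQ)$ is computable for all rational $\bD,\bQ$ with $\rank\bQ\le r$.
\end{lemma}

\begin{IEEEproof}
Let $\chi_1,\dots,\chi_k$ be the Lagrange polynomials for the nodes $1,\dots,k$, and put
\[
\bW_1(\bX,\bY)=\sum_ud_u\chi_u(\bX)+\sum_{u,v}Q_{uv}\,\chi_u(\bX)\,\bY\,\chi_v(\bX).
\]
Because $\bY$ is unitarily invariant, $\E_\bY\det\bW_1$ is a symmetric polynomial $F(\mb x)$ in the eigenvalues $x_1,\dots,x_k$ of $\bX$. For diagonal $\bX$, the variable $x_i$ occurs only in row $i$ and column $i$ of $\bW_1$. Hence, $F$ has degree at most $2(k-1)$ in each variable. Moreover, $F(1,\dots,k)=\cM(\bD,\bQ)$.

Let $\mathrm{He}_j$ be the monic Hermite polynomials for a standard real normal variable $g$, and put
\[
p(x)=\sum_{j=0}^{4k}\sum_{u=1}^k\frac{\mathrm{He}_j(u)\,\mathrm{He}_j(x)}{j!}.
\]
By orthogonality, $\E\,p(g)q(g)=\sum_{u=1}^kq(u)$ for every polynomial $q$ of degree at most $4k$. The eigenvalue density of $\bX$, relative to $k$ independent copies of $g$, is $V(\mb x)^2/\prod_{j=1}^kj!$, where $V$ is the Vandermonde determinant \cite{mehta}. The product $V^2F$ has degree less than $4k$ in each variable. Therefore, for $\bW=p(\bX)\bW_1$,
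\begin{equation}\label{e:pin}
\E\det\bW=\frac1{\prod_{j=1}^kj!}\sum_{\mb x\in\{1,\dots,k\}^k}V(\mb x)^2F(\mb x)
=\Big(\prod_{j=1}^{k-1}j!\Big)\cM(\bD,\bQ).
\end{equation}
Indeed, only the $k!$ permutations of $(1,\dots,k)$ contribute to the sum.

Next, we linearize $\bW$. It has the form $\sum_ia_i\bX^i+\sum_{i,j}c_{ij}\bX^i\bY\bX^j$, with $0\le i,j<5k$ and $\rank[c_{ij}]\le r$. Let $\mb N$ be the upper shift matrix of order $5k$, and let $\mb e,\mb e'$ be the first and last unit vectors. Put $\mathcal A=\bI-\mb N\otimes\bX$, so that $\det\mathcal A=1$. The first block row and the last block column of $\mathcal A^{-1}$ both list the powers $\bX^0,\dots,\bX^{5k-1}$, in opposite orders. Thus,
\[
\bW=(\mb e\tp\otimes\bI)\,\mathcal A^{-1}\mathcal C\,\mathcal A^{-1}(\mb e'\otimes\bI),
\qquad\mathcal C=\bC_0\otimes\bI+\bC_1\otimes\bY,
\]
for rational matrices $\bC_0,\bC_1$ with $\rank\bC_1\le r$. By the Schur complement formula,
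\[
\det(\bI+z\bW)=\det\begin{pmatrix}\mathcal A&-\mathcal C\\ z\,\mb e'\mb e\tp\otimes\bI&\mathcal A\end{pmatrix}.
\]
The block matrix equals $\mb E_z\otimes\bI+\bA_0\otimes\bX+\bB_0\otimes\bY$, with coefficients of order $m=10k$. Here, $\rank\bB_0\le r$ and $\det\mb E_z=1+z\,\mb e\tp\bC_0\mb e'$. Hence, for all but at most one $z$,
\[
\E\det(\bI+z\bW)=\det(\mb E_z)^k\,\Psi(\mb E_z^{-1}\bA_0,\mb E_z^{-1}\bB_0).
\]
By Lemma~\ref{l:dual} and interpolation, the coefficient of $z^k$ is computable. This coefficient is~(\ref{e:pin}).
\end{IEEEproof}

\subsection{From Low-Rank Matching Sums to Satisfiability}

Consider a formula with $\nu$ literal occurrences, in which every variable occurs. A \emph{layout} assigns each variable to a row, and each clause to a column, of an $r'\times r'$ array. Each occurrence then lies in one cell. The \emph{load} $\ell$ is the largest number of occurrences in a cell.

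\begin{lemma}\label{l:sat}
Given a layout, let $k=2\nu(r'^2+1)8^\ell$. The number of satisfying assignments can be found in time polynomial in $k$ from one exact evaluation of $\cM(\bD,\bQ)$, with $\bQ$ of order $k$ and $\rank\bQ\le2r'$.
\end{lemma}

\begin{IEEEproof}
If cell $c$ holds $\ell_c$ occurrences, record the values of their variables as the bits of an integer $\Xi_c\in[0,2^{\ell_c})$. Impose two kinds of constraints: consecutive occurrences of a variable agree, and each clause is satisfied. There are at most $2\nu$ constraints. The arrays $\bXi$ that obey all of them correspond one-to-one to the satisfying assignments.

Each constraint involves at most three cells, which lie in one row or in one column. It therefore depends only on an integer
\[
y=\Xi_{c_1}+2^\ell\,\Xi_{c_2}+4^\ell\,\Xi_{c_3}\in[0,8^\ell),
\]
with unused terms omitted. This integer has the form $y=\mb a\tp\bXi\mb b$, for integer vectors $\mb a,\mb b$. Interpolate the indicator of each constraint by a polynomial in $y$ of degree less than $8^\ell$. The product $f(\bXi)$ of these polynomials has degree at most $D_0=2\nu8^\ell$.

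Now let the entries of $\bXi$ be independent $\mathcal{CN}(0,1)$ variables, and put
\[
p_c(z)=\sum_{j=0}^{D_0}\ \sum_{a=0}^{2^{\ell_c}-1}\frac{a^jz^j}{j!},\qquad 0^0=1 .
\]
Since $\E\,\bar\Xi_c^{\,i}\,\Xi_c^j=\delta_{ij}\,j!$, averaging against $p_c(\bar\Xi_c)$ sums a polynomial of degree at most $D_0$ over the admissible values of $\Xi_c$. Thus, the required count is
\begin{equation}\label{e:count}
\E\Big\{f(\bXi)\prod_cp_c(\bar\Xi_c)\Big\}.
\end{equation}

Factor all the univariate polynomials into linear factors, and append factors equal to $1$ until there are $k$ of them. Up to a known rational constant,~(\ref{e:count}) becomes
\[
\E\Big\{\prod_{u\in\mathcal U}(d_u+\mb a_u\tp\bXi\mb b_u)\prod_{v\in\mathcal V}(d_v+\mb a_v\tp\bar\bXi\mb b_v)\Big\}.
\]
Two linear forms from the same product have zero product moment. For $u\in\mathcal U$ and $v\in\mathcal V$, the product moment is $(\mb a_u\tp\mb a_v)(\mb b_u\tp\mb b_v)$. By Wick's formula, the expectation equals~(\ref{e:match}) with
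\[
Q_{uv}=\mb a_u\tp\mb a_v,\qquad Q_{vu}=-\mb b_v\tp\mb b_u\qquad(u\in\mathcal U,\ v\in\mathcal V),
\]
and with all other entries zero. Each of the two nonzero blocks has rank at most $r'$.

The $d_u$ may be irrational. However,~(\ref{e:match}) has at most $k!$ terms, whose factors are bounded by $2^{\poly}$. Rounding the $d_u$ to $\poly$ bits therefore changes the count by less than $1/4$.
\end{IEEEproof}

\subsection{Principal Result: Matching Lower Bound}

\begin{theorem}\label{th:hard}
The following hold for $P_{\sf MRC}$, and also for $P_{\sf ML}$, even if the parameters are restricted by~(\ref{e:local}).
\begin{enumerate}
\item If $r$ is unrestricted, exact evaluation is \#P-hard.
\item Under ETH, there are absolute constants $c>0$ and $r_0$ such that, for every fixed $r\ge r_0$, no algorithm performs exact evaluation for LoS rank at most $r$ in time $O(L^{cr^2})$.
\end{enumerate}
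\end{theorem}

\begin{IEEEproof}
Lemmas~\ref{l:mom}--\ref{l:sat} count satisfying assignments in time $O(k^C)$, with evaluator calls of size $O(k^C)$ and rank at most $2r'$. The constant $C$ is absolute.

For Part 1, give each variable its own row and each clause its own column, with $r'=\nu$. Then $\ell\le3$, and $k$ is polynomial in $\nu$.

For Part 2, let $r'=\lfloor r/2\rfloor$, and let each variable occur at most three times. Assign the variables greedily, so that each row receives at most $\nu/r'+3$ occurrences. Call the list of rows of the literals of a clause its type. There are at most $(r'+1)^3$ types. Distribute the clauses of each type cyclically among the columns. Each column then receives at most a fraction $1/r'$ of the clauses of that type, plus one. Hence,
\[
\ell\le\frac{\nu/r'+3}{r'}+3(r'+1)^3 .
\]
For fixed $r$, this gives $k=O(\nu\,8^{\nu/r'^2})$. An evaluator that runs in time $O(L^e)$ thus decides satisfiability in time
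\[
\nu^{O(1)}\,2^{3C(e+1)\nu/r'^2}.
\]
ETH forces $3C(e+1)/r'^2\ge\eta$, i.e., $e\ge\eta r'^2/(3C)-1$.
\end{IEEEproof}

\begin{remark}
By Theorems~\ref{th:alg} and~\ref{th:hard}, the optimal exponent is $\Theta(r^2)$ under ETH. Consider any representation by $d$ nested sums or integrals, each requiring polynomially many terms or nodes, of a computable function. It yields time $L^{O(d+1)}$, so that $d$ must be at least of order $r^2$. In this sense, the dimension of~(\ref{e:main}) is optimal. The same time bound constrains the combined cost of deriving and solving differential equations for HGM.
\end{remark}

\begin{remark}
Hardness does not come from extreme Rician factors or ill-conditioned correlation, as~(\ref{e:local}) shows. It comes from the presence of both mean and correlation. The bounds concern evaluation to many digits. They do not affect simulation, which attains additive error $\epsilon$ in a probability with $O(\epsilon^{-2})$ samples.
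\end{remark}

\section{Hardness Under Beamspace Fading}\label{s:beam}

For an $n\times m$ matrix $\bX$ with variance profile $\bP$, let $\mu_d(\bP)=\E\tr(\bX\ct\bX)^d$. This is a homogeneous polynomial of degree $d$ in $\bP$. It is therefore defined for complex $\bP$ as well. Below, $d$ is counted in the size.

\subsection{From Performance Measures to Trace Moments}

\begin{lemma}\label{l:tr}
Suppose that an exact evaluator is available for one of the following under beamspace Rayleigh fading: the ergodic capacity, or the outage probability or rate of {\sf ZF} or {\sf MMSE}. Then $\mu_d(\bP)$ is computable for all rational complex $\bP$.
\end{lemma}

\begin{IEEEproof}
First, let $\bP$ have entries in $[0,1]$. Zero rows may be appended to ensure $\NR\ge\NT$. For the ergodic capacity,
\[
\Big|\E\ln\det(\bI+\epsilon\bX\ct\bX)-\sum_{j=1}^d\frac{(-1)^{j-1}}j\epsilon^j\mu_j\Big|\le\epsilon^{d+1}\mu_{d+1}\le\epsilon^{d+1}2^{\poly}.
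\]
Lemma~\ref{l:int}, with $h=2^{-\poly}$, yields $\mu_d$.

For the linear detectors, use the channel matrix
\[
\bH=\begin{pmatrix}g&\sqrt\alpha\,\mb a\ct\\ \mb0&\sqrt\epsilon\,\bX\\ \mb0&\mb E\end{pmatrix},
\]
where $g$ and the entries of $\mb a$ are $\mathcal{CN}(0,1)$. For {\sf MMSE}, omit $\mb E$ and let $\bD=\bI$. For {\sf ZF}, let $\mb E$ contain $q\ge d+3$ rows for each column, each with a single $\mathcal{CN}(0,1)$ entry in that column. Then $\bD=\mb E\ct\mb E$ is diagonal, with independent gamma entries of shape $q$. In both cases,~(\ref{e:sinr}) gives
\[
\gamma=\frac{|g|^2}{1+\alpha\,\mb a\ct\bQ^{-1}\mb a},\qquad\bQ=\bD+\epsilon\bX\ct\bX .
\]
The measure is thus $\E\,\psi(\alpha\,\mb a\ct\bQ^{-1}\mb a)$. Here, $\psi(y)=1-e^{-1-y}$ for the outage probability at $\tau=1$, and $\psi(y)=\E\ln(1+|g|^2/(1+y))$ for the rate. In either case, $\psi(0)$ and $\psi'(0)\ne0$ are computable constants, and $|\psi''|\le1$ on $[0,\infty)$. Moreover, $\E(\mb a\ct\bQ^{-1}\mb a)^2\le2^{\poly}$. A difference quotient at $\alpha=2^{-\poly}$ therefore yields $\E\tr\bQ^{-1}$.

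The Neumann expansion of $\E\tr\bQ^{-1}$ to order $d$ in $\epsilon$ has remainder at most
\[
m\,\epsilon^{d+1}\,\E\|\bD^{-1}\|^{d+2}\,\E\|\bX\|^{2d+2}\le\epsilon^{d+1}2^{\poly}.
\]
Hence, Lemma~\ref{l:int} yields $\theta=\E\tr[\bD^{-1}(\bX\ct\bX\bD^{-1})^d]$. For {\sf MMSE}, $\theta=\mu_d$. For {\sf ZF}, we have $\E D_{jj}^{-s}=\prod_{i=1}^s(q-i)^{-1}$, and the exponents $s$ in each term of the trace sum to $d+1$. Consequently, $\theta\prod_{i=1}^{d+1}(q-i)^{d+1}$ is a polynomial in $q$ of degree at most $d(d+1)$, in which $q^{d(d+1)}$ has coefficient $\mu_d$. Interpolation in $q$ yields it.

Finally, let $\bP=\bP_1+\ii\bP_2$ with $\bP_1,\bP_2$ real. By homogeneity, assume that the entries have modulus at most $1/8$. The profile $v\mb1\mb1\tp+\bP_1+u\bP_2$ is admissible for $u\in[0,1]$ and $v\in[\frac14,\frac12]$. Interpolate in $(u,v)$, and evaluate at $(\ii,0)$.
\end{IEEEproof}

\subsection{From Trace Moments to Hamiltonian Cycles}

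\begin{theorem}\label{th:beam}
Under beamspace Rayleigh fading, exact evaluation of each of the five measures in Lemma~\ref{l:tr} is \#P-hard.
\end{theorem}

\begin{IEEEproof}
Counting directed Hamiltonian cycles is \#P-hard \cite{valiant}. Replace each vertex by a path on four vertices, and each arc by an edge from the end of one path to the start of another. This preserves the count and yields an undirected bipartite graph. Let it have $\nu\ge4$ vertices, with $\nu$ even, and $N_{\rm H}$ Hamiltonian cycles.

Regard the two vertex classes as rows and columns, and give each edge variance $\epsilon$. Attach to each vertex $\nu^2$ new leaves, by edges of variances $tp_1,\dots,tp_{\nu^2}$. Call the resulting profile $\bP(\epsilon,t)$. For a matrix $\bH$ with this profile, consider the formal series
\begin{equation}\label{e:series}
\E\ln\det(\bI+\bH\ct\bH)=\sum_{j\ge1}\frac{(-1)^{j-1}}j\,\mu_j\big(\bP(\epsilon,t)\big).
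\end{equation}
We derive its coefficients for $p_l\ge0$. They are polynomials in the $p_l$, so the result holds for complex $p_l$ too.

Eliminate the leaves from the matrix $\left(\begin{smallmatrix}\bI&\bH\\-\bH\ct&\bI\end{smallmatrix}\right)$ by Schur complements. Vertex $v$ acquires the diagonal entry $D_v=1+t\sum_lp_l\zeta_{vl}$, with independent unit exponential variables $\zeta_{vl}$. Collect these entries in diagonal matrices $\bD_1$ and $\bD_2$, for rows and columns. Let $\bX$ have unit variances on the original edges, and zeros elsewhere. The coefficient of $\epsilon^\nu$ in~(\ref{e:series}) is then
\begin{equation}\label{e:walk}
-\frac1\nu\,\E\tr(\bD_1^{-1}\bX\bD_2^{-1}\bX\ct)^\nu
=-\frac1\nu\sum_{\omega}\E\{X_\omega\}\prod_vg_{j_v}(t).
\end{equation}
Here, $\omega$ ranges over closed walks of length $2\nu$ that start at a row vertex. The monomial $X_\omega$ is the product of the entries of $\bX$ and $\bX\ct$ along $\omega$, and $j_v\le\nu$ counts the visits to $v$. Further,
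\[
g_j(t)=\E D_v^{-j}=\sum_{q\ge0}(-t)^q(j)_q\,h_q,\qquad
\sum_{q\ge0}h_qz^q=\prod_l(1-p_lz)^{-1}.
\]

The polynomials $(j)_q$, $q=0:\nu$, form a basis for degree at most $\nu$ in $j$. Hence, there are rational $h_0=1,h_1,\dots,h_\nu$ such that $\sum_{q\le\nu}(-1)^q(j)_qh_q$ equals $1$ for $j\in\{0,2\}$ and $0$ for the other $j=0:\nu$. Choose the $p_l$ so that
\[
\prod_l(1-p_lz)\equiv\Big(\sum_{q\le\nu}h_qz^q\Big)^{-1}\pmod{z^{\nu^2+1}}.
\]
They are the roots of a monic rational polynomial, and can be rounded to $\poly$ bits. Modulo $t^{\nu^2+1}$, each $g_j$ is now a polynomial of degree at most $\nu$. A product of $\nu$ such polynomials has degree at most $\nu^2$. Therefore, summing the coefficients of $t^0,\dots,t^{\nu^2}$ in~(\ref{e:walk}) retains precisely the walks with all $j_v\in\{0,2\}$, each with weight $\E X_\omega$.

Since $\sum_vj_v=2\nu$, these walks visit every vertex twice. Moreover, $\E X_\omega=0$ unless each edge is traversed equally often in both directions. The edges used, counted once per round trip, thus form a connected spanning multigraph with all degrees equal to $2$. As $\nu\ge4$, this is a Hamiltonian cycle, and $\E X_\omega=1$. By the BEST theorem \cite{stanley}, a cycle with both orientations of each edge has $\nu$ Eulerian circuits. Each circuit has $\nu$ starting positions at row vertices.

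The sum of the coefficients of $\epsilon^\nu t^q$, $q=0:\nu^2$, in~(\ref{e:series}) is therefore $-\nu N_{\rm H}$. These coefficients are computable by Lemma~\ref{l:tr} and interpolation.
\end{IEEEproof}

\section{Summary, Conclusions, and Future Work}

For transmit-correlated Rician fading, we have shown that the LoS rank governs the cost of exact {\sf MRC} and {\sf ML} outage evaluation. First, an $r^2$-fold integral carries every Rayleigh result over to rank $r$, which gives polynomial time for each fixed $r$. Then, a reduction from satisfiability shows that the exponent must grow as $r^2$ under ETH, and that unrestricted rank is \#P-hard. Finally, under beamspace fading, exact evaluation is \#P-hard even for linear detectors and zero mean.

The following questions remain. Theorem~\ref{th:hard} makes no claim about {\sf ZF} or {\sf MMSE} under model~(\ref{e:rice}). Theorems~\ref{th:int} and~\ref{th:alg} assume no receive correlation, and real-valued channels have not been treated. Further, Theorem~\ref{th:alg} relies on multiple-precision arithmetic, and we report no numerical experiments. A stable fixed-precision evaluation of~(\ref{e:main}) for small $r$, by quadrature or by HGM, would be useful.

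\appendix

\subsection{Proof of Lemma~\ref{l:L}}\label{a:L}

We use the classical identities \cite{macdonald,james}
\begin{gather*}
\etr\bX=\sum_\kappa\frac{s_\kappa(\bX)}{h_\kappa},\qquad
\det(\bI-\bX)^{-a}=\sum_\kappa\frac{[a]_\kappa s_\kappa(\bX)}{h_\kappa}\quad(\|\bX\|<1),\\
s_\kappa(\bI_r)=\frac{[r]_\kappa}{h_\kappa},\qquad
\int_{U(r)}s_{\kappa'}(\bV)s_\kappa(\bV^{-1}\bX)\dd\bV=\delta_{\kappa\kappa'}\frac{s_\kappa(\bX)}{s_\kappa(\bI_r)} .
\end{gather*}
Let $q=\NR-r$, and let $\lambda$ be obtained by adding $q$ to each of the $r$ parts of $\kappa$. Then $s_\lambda(\bX)=\det(\bX)^qs_\kappa(\bX)$. Expand $\etr(\rho\bV)$ in~(\ref{e:L}), with $g(\Th)=s_\kappa(\Th\bX)$. Only the term indexed by $\lambda$ survives, and the powers of $\rho$ cancel. Thus,
\[
\cL\,s_\kappa(\Th\bX)=\frac{c_r\,s_\kappa(\bX)}{h_\lambda s_\lambda(\bI_r)}=\frac{c_r\,s_\kappa(\bX)}{[r]_\lambda}=\frac{s_\kappa(\bX)}{[\NR]_\kappa},
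\]
because $[r]_\lambda=\prod_i(r-i+1)_q(\NR-i+1)_{\kappa_i}=c_r[\NR]_\kappa$. Termwise application to the two series gives~(\ref{e:Lid}).

\subsection{Proof of Lemma~\ref{l:ray}}\label{a:ray}

Let $\mu_i$ be the eigenvalues of $\bR^{-1}$. We may move them by $2^{-\poly}$ to distinct rationals of length $\poly$, since this changes the law of $\bH$ negligibly in total variation. The eigenvalue density of $\bZ$ is proportional to $\det[e^{-\mu_ix_j}]\,V(\mb x)\prod_jx_j^{\NR-\NT}$ \cite{james,chiani}. Expanding the Vandermonde determinant $V$ shows that, for a symmetric set $\mathcal S$,
\begin{equation}\label{e:eig}
\Pr\{\mb x\in\mathcal S\}=\frac{\int_{\mathcal S}\det[\psi_{ij}(x_j)]\dd\mb x}{\det[\int_0^\infty\psi_{ij}]},
\qquad\psi_{ij}(x)=x^{\NR-\NT+j-1}e^{-\mu_ix}.
\end{equation}
The denominator is an explicit multiple of a Vandermonde determinant, with modulus at least $2^{-\poly}$. By the Gaussian tail bound, we may restrict to $x_j\le e^U-1$, for an integer $U$ with $e^U=\poly$. For {\sf MRC}, the numerator is then a determinant of elementary integrals.

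For {\sf ML}, substitute $x_j=e^{u_j}-1$. The region becomes $\mb u\in[0,U]^{\NT}$ with $\sum_ju_j\le\ln(1+\tau)$. Each function $e^u\psi_{ij}(e^u-1)$ is entire, and is bounded by $2^{\poly}$ on $|u|\le2U$. On $[0,U]$, it may therefore be replaced by a Taylor polynomial of degree $\poly$.

The Laplace transform of a polynomial restricted to $[0,U]$ is a polynomial in $1/z$ and $e^{-Uz}$. The determinant of these transforms is computable by bivariate interpolation. It is the transform of the corresponding signed density of $\sum_ju_j$. Each of its monomials $e^{-aUz}z^{-j}$ contributes $(\ln(1+\tau)-aU)_+^j/j!$ to the numerator.

\subsection{Proof of Lemma~\ref{l:mom}}\label{a:mom}

\subsubsection{Leaving the Neighborhood~(\ref{e:local})}

Let $\mathcal E$ be the outage event, for some $\tau\in[1,2]$. On $\mathcal E$, we have $\|\bH\|_{\rm F}^2\le2\NT$. Hence,
\[
J(\La,\Up)=\pi^{-\NR\NT}\int_{\mathcal E}\exp\big(-\tr\bH\La\bH\ct+2\operatorname{Re}\tr\Up\ct\bH\big)\dd\bH
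\]
is finite for every Hermitian $\La$. For $\La\succ0$, the outage probability with $\bR=\La^{-1}$ and $\Hd=\Up\La^{-1}$ equals $\det(\La)^{\NR}\etr(-\Up\La^{-1}\Up\ct)J(\La,\Up)$.

Let $\rank\Up\le r$, and let $\|\La\|,\|\Up\|\le\poly$. The function $s\mapsto J(\bI+s(\La-\bI),s\Up)$ is entire. Its $j$th Taylor coefficient is at most $Q^j/j!$, for some $Q=\poly$. Choose $D=\poly$ with $\sum_{j>D}Q^j/j!\le2^{-b-1}$. On $[0,1]$, the remainder after degree $D$ is then at most $s^{D+1}$.

For $h=2^{-\poly}$, the nodes $s=h,\dots,(D+1)h$ correspond to parameters that satisfy~(\ref{e:local}). Lemma~\ref{l:int} yields the Taylor coefficients within
\[
2\cdot6^Dh^{-D}\big((D+1)h\big)^{D+1}=2^{\poly}h .
\]
Summing them at $s=1$ shows that $J(\La,\Up)$ is computable.

\subsubsection{Integrating Out Additional Columns}

Let $n\in[mk,2mk]$ be an integer. Let $\bT$ be Hermitian with spectrum in $[1,6]$, and let $\bM$ be $n\times m$ with $\|\bM\|\le2$ and $\rank\bM\le r$. Let $\bZ$ be the Gramian of a Rician matrix with mean $\bM$ and covariance $\bT$.

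Write $\bH=(\bH_1\ \bH_2)$, with $n$ rows and with $m$ columns in $\bH_1$. For {\sf MRC}, let $\bH_2$ have $k$ columns and let $\tau=1$. For {\sf ML}, let $\bH_2$ have one column. For a rational $x$ with $1/\poly\le x\le1$, take
\[
\La=\diag(x^{-2}\bT^{-1},\mb0),\qquad\Up=(x^{-1}\bM\bT^{-1}\ \ \mb0).
\]
Then $\bH_2$ is integrated against Lebesgue measure, and
\[
J(\La,\Up)=\det(x^2\bT)^n\etr(\bM\bT^{-1}\bM\ct)\;\E\,\varphi(x^2\bZ).
\]
Here, $\varphi(\bH_1\ct\bH_1)$ is the volume of $\{\bH_2:\bH\in\mathcal E\}$, divided by $\pi$ for each entry of $\bH_2$.

For {\sf MRC}, the condition on $\bH_2$ is $\bH_2\bH_2\ct\preceq\bI-\bH_1\bH_1\ct$. The $n\times k$ matrices of spectral norm at most $1$ have volume $\pi^{nk}v_0$, with $v_0=\prod_{i=0}^{k-1}i!/(n+i)!$ \cite{hua}. For {\sf ML}, the condition defines an ellipsoid. Therefore, with $\Delta=\det(\bI+\bZ)$,
\begin{equation}\label{e:phi}
\varphi_{\sf MRC}(\bZ)=v_0\det(\bI-\bZ)^k\,1\{\bZ\preceq\bI\},\qquad
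\varphi_{\sf ML}(\bZ)=\frac{\Delta^{1-n}(1+\tau-\Delta)_+^n}{n!}.
\end{equation}

\subsubsection{Extracting Moments}

Both functions in~(\ref{e:phi}) are bounded by some $B=2^{\poly}$ on $\bZ\succeq0$. For $\|\bZ\|=1$ and $0\le u\le1/(4m)$, the truncations in $\varphi(u\bZ)$ are inactive. The untruncated expression is holomorphic in $u$, and bounded by $B$, on $|u|\le1/(4m)$. Let $\varphi_d(\bZ)$ be its $d$th Taylor coefficient, which is homogeneous of degree $d$. For all $u\ge0$ and $\bZ\succeq0$,
\[
\Big|\varphi(u\bZ)-\sum_{d\le D}u^d\varphi_d(\bZ)\Big|\le3B\,(8mu\|\bZ\|)^{D+1}.
\]
For $8mu\|\bZ\|\le1$, this follows from Cauchy's estimate. Otherwise, it follows by bounding each term on the left separately.

By Minkowski's inequality, $\E\|\bZ\|^{D+1}\le(\poly\cdot(D+1))^{D+1}$, with $\poly$ independent of $D$. Thus, $\E\varphi(x^2\bZ)$ differs from $\sum_{d\le D}x^{2d}\,\E\varphi_d(\bZ)$ by at most $3B(Q_1(D+1)x^2)^{D+1}$, where $Q_1=\poly$ is independent of $D$. Apply Lemma~\ref{l:int} with degree $2D$ and
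\[
1/h=\big\lceil(2D+1)\sqrt{72Q_1(D+1)}\,\big\rceil .
\]
It yields $\E\varphi_d(\bZ)$ within $6Bh^{-2d}2^{-D}$. Since $1/h$ grows only polynomially with $D$, some $D=\poly$ makes this error small enough for all $d\le mk$. The nodes $x$ are then admissible in the previous step.

Write $\det(\bI+u\bZ)^s=\sum_du^de_d(s;\bZ)$. The coefficient $e_d$ is a polynomial of degree at most $d$ in $s$. For {\sf MRC}, $\varphi_d=(-1)^dv_0\,e_d(k;\bZ)$. For {\sf ML},
\[
\varphi_d=\frac1{n!}\sum_{j=0}^n\binom nj(-1)^{n-j}(1+\tau)^je_d(1-j;\bZ).
\]
In the latter case, $n+1$ thresholds in $[1,2]$ yield $\E e_d(s;\bZ)$ for $n+1$ values of $s$. Because $n\ge d$, these determine the value at $s=k$. In both cases, we have obtained $\Phi_d(n,\bT,\bM\ct\bM)$, where $\Phi_d=\E_{n,\bT,\Om}\,e_d(k;\bZ)$.

\subsubsection{Passing to Complex Parameters}

Now let $n,\bT,\Om$ be arbitrary. Factor $\Om=\bM_{\rm a}\ct\bM_{\rm b}$, with rational factors that have at most $\min(r,m)$ rows. Since $\Phi_d$ is homogeneous, we may assume that $\bT,\bM_{\rm a},\bM_{\rm b}$ have norms at most $1$. Write $\bT=\bT_1+\ii\bT_2$ with $\bT_1,\bT_2$ Hermitian, and put
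\[
\bM_1=\frac{\bM_{\rm b}+\bM_{\rm a}}2,\qquad\bM_2=\frac{\bM_{\rm b}-\bM_{\rm a}}{2\ii}.
\]
The polynomial
\[
\Phi_d\big(n',\ v\bI+\bT_1+u\bT_2,\ (\bM_1\ct+u\bM_2\ct)(\bM_1+u\bM_2)\big)
\]
has degree at most $2d$ in each of $n',u,v$. It is computable for integers $n'\in[mk,2mk]$ and rationals $u\in[0,1]$, $v\in[3,4]$. Indeed, the previous steps apply to the mean $\bM_1+u\bM_2$, padded with zero rows. The degree in $n'$ is in fact at most $d\le mk$, so that these nodes determine the polynomial. At $(n',u,v)=(n,\ii,0)$, it equals $\Phi_d(n,\bT,\Om)$. Finally, $\Phi=\sum_{d=0}^{mk}\Phi_d$.

\end{document}
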